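\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\cO}{\mathcal O}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\vol}{vol}

\title{\bf Compact special symplectic manifolds}
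\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The special symplectic connections of Cahen and Schwachh\"ofer comprise the Bochner-K\"ahler connections of any signature, the Bochner-bi-Lagrangian connections, the connections of Ricci type and those with special symplectic holonomy.

We show that on a compact manifold every such connection is either flat or locally pseudo-hermitian symmetric. No assumption is made on the fundamental group or on completeness.

It follows that no special symplectic holonomy group occurs on a compact symplectic manifold, and that the connection is flat precisely when the Euler characteristic vanishes. In particular, all connections of Ricci type on tori of dimension at least $4$ are flat.
\end{abstract}

\section{Introduction}

A curvature condition with many local solutions may have very few compact ones. In Riemannian geometry, such rigidity is usually derived from the completeness of compact manifolds or from the positivity of an integrand. Neither is available for a symplectic connection, i.e.\ a torsion free connection preserving a symplectic form $\om$. Thus even a full local classification may say little about compact manifolds with infinite fundamental group.

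This article deals with the {\em special symplectic connections} of Cahen and Schwachh\"ofer \cite{CS}. These are the real or holomorphic symplectic connections in dimension $2n\geq4$ of the following kinds.

\begin{enumerate}
\item {\bf Bochner-K\"ahler and Bochner-bi-Lagrangian connections.} The connection preserves a pseudo-K\"ahler metric, or a pair of transverse Lagrangian distributions, and has zero Bochner tensor (\cite{Br}, \cite{K}).
\item {\bf Connections of Ricci type.} The trace free part of the curvature, also called the symplectic Weyl tensor, is zero (\cite{CGR}, \cite{CGHR1}, \cite{F}).
\item {\bf Connections with special symplectic holonomy.} The holonomy lies in one of the absolutely irreducible proper subgroups of the symplectic group which occur in the classification of holonomy groups (\cite{MS}).
\end{enumerate}

In \cite{CS}, each of these conditions is associated to a simple Lie algebra $\g$, and the local solutions are shown to depend generically on $\mathrm{rk}(\g)-1$ parameters. The main global result there, \cite[Theorem D]{CS}, says that a compact {\em simply connected} special symplectic manifold is hermitian symmetric. We remove the hypothesis on the fundamental group.

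\medskip\noindent
{\bf Theorem A:} {\em Let $(M,\om)$ be a compact connected real or complex symplectic manifold of dimension $2n\geq4$, with a special symplectic connection $\nabla$ associated to $\g$. Then exactly one of the following holds.
\begin{enumerate}
\item $\nabla$ is flat.
\item $M$ is real and carries a parallel complex structure $J$ such that $\om(J\cdot,\cdot)$ is a pseudo-K\"ahler metric. Moreover, $(M,\nabla)$ is locally equivalent to a semisimple pseudo-hermitian symmetric space $D$ whose compact dual $D^c$ is listed in Table~1.
\end{enumerate}
In particular, $\nabla$ is locally symmetric.}

\begin{center}
{\bf Table 1: Compact duals of the non-flat models}\\[2mm]
\begin{tabular}{|c|c|c|}
\hline
$\g_\C$ & $\g_+$ (see section \ref{sec:final}) & $D^c$\\
\hline\hline
$\fsl(n+2,\C)$ & $\C^{p+1}\ot\C^{q+1}$, $p+q=n$ & $\CP^p\times\CP^q$\\
$\fsp(n+1,\C)$ & $S^2\C^{n+1}$ & $\CP^n$\\
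$\fso(n+4,\C)$ & $\C^{n+2}$ & $\mathrm{SO}(n+2)/(\mathrm{SO}(2)\cdot\mathrm{SO}(n))$\\
$\fso(2m+4,\C)$, $n=2m$ & $\Lambda^2\C^{m+2}$ & $\mathrm{Gr}_2(\C^{m+2})$\\
$\mathfrak e_6$ & $\C^{16}$ & $\mathrm{SO}(10)/\mathrm U(5)$\\
$\mathfrak e_7$ & $\C^{27}$ & $\mathrm E_6/(\mathrm U(1)\cdot\mathrm{Spin}(10))$\\
\hline
\end{tabular}
\end{center}

For the individual classes this means the following.

\medskip\noindent
{\bf Corollary B:} {\em Let $(M,\om,\nabla)$ be as in Theorem A.
\begin{enumerate}
\item If $\nabla$ is of Ricci type, then it is flat or the Levi-Civita connection of a pseudo-K\"ahler metric of constant non-zero holomorphic sectional curvature.
\item If $\nabla$ is Bochner-K\"ahler, of any signature, then the metric is locally a product of two metrics of constant holomorphic sectional curvatures $k$ and $-k$. One factor may be a point.
\item If $\nabla$ is holomorphic or Bochner-bi-Lagrangian, or if $\g$ is of type $G_2$, $F_4$ or $E_8$, then $\nabla$ is flat.
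\item The restricted holonomy group of $\nabla$ is not absolutely irreducible. Hence no symplectic connection on a compact manifold has one of the special symplectic holonomy groups as its restricted holonomy group.
\end{enumerate}}

The two cases of Theorem A are distinguished by the topology of $M$.

\medskip\noindent
{\bf Corollary C:} {\em Let $(M,\om,\nabla)$ be as in Theorem A.
\begin{enumerate}
\item $\nabla$ is flat iff $\chi(M)=0$. In particular, this is the case if $M$ is diffeomorphic to a torus or a nilmanifold.
\item If $\pi_1(M)$ has no non-abelian free subgroup, then either $\nabla$ is flat, or $(M,\nabla)$ is finitely covered by one of the spaces $D^c$ in Table 1.
\end{enumerate}}

The last statement contains \cite[Theorem D]{CS}. For arbitrary fundamental group, two cases of the above were known. Compact Bochner-K\"ahler manifolds with {\em positive definite} metric were classified by Kamishima \cite{K} and Bryant \cite{Br}. Schwachh\"ofer \cite{S} showed that the holonomy group $\mathrm{SL}(2,\R)$ acting on $S^3\R^2$, which belongs to type $G_2$, does not occur on compact manifolds. For connections of Ricci type, Cahen, Gutt, Horowitz and Rawnsley studied compact homogeneous manifolds in \cite{CGHR1}. In \cite{CGHR2} they raised the problem of describing all such connections on a torus, and proved flatness along analytic curves through the standard connection. We also note that Theorem A, combined with the local theorem of Rankin and Terek \cite{RT}, shows that a symplectic connection with parallel symplectic Weyl tensor on a compact manifold of dimension at least $4$ is locally symmetric.

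Theorem A fails for orbifolds, as the Bochner-K\"ahler metrics on weighted projective spaces show (\cite{Br}). We do not classify the flat manifolds, nor do we decide which non-compact spaces $D$ have compact quotients.

The proof starts from the structure equations of \cite{CS}, which attach to $\nabla$ an element $a\in\g$. After fixing notation in section \ref{sec:alg}, we show in section \ref{sec:structure} that $a$ is nilpotent or elliptic. In section \ref{sec:nil} we prove flatness in the nilpotent case. There we use Lie algebra cohomology to obstruct compactness, an idea taken from \cite{GH}, \cite{KO}, \cite{BL} and \cite{Mo}. Section \ref{sec:ell} treats the elliptic case. We maximize a substitute for the norm square of the moment map (cf.\ \cite{Ki}) along a symplectic cross section (cf.\ \cite{GS}). If $\nabla$ is not locally symmetric, this produces in the local model a $3$-sphere with a linear flow whose orbits have different periods. Passing to subalgebras of small rank and comparing periods is the method of \cite[Section 5]{CS}, where the developing map is a covering. Here we do not know this, and the main new step is a volume estimate showing that the sphere lifts nevertheless. The results stated above are deduced in section \ref{sec:final}.

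\section{Algebraic preliminaries}\label{sec:alg}

We use the notation of \cite[Section 2]{CS}. Let $\F=\R$ or $\C$. Let $\g$ be a complex simple Lie algebra $\g_\C$, or a real form of it containing a long root vector. Then
\[
\g=\fsl(2,\F)\oplus\h\oplus(\F^2\ot V),\qquad \h\subset\fsp(V,\om),\qquad\dim V=2n,
\]
where $\h$ is the centralizer of $\fsl(2,\F)=S^2\F^2$. We assume $n\geq2$, so $\g$ is of type $G_2$ or has rank at least $3$. For a symplectic basis $e_\pm$ of $\F^2$, the eigenspaces of $\ad(-e_+e_-)$ are
\[
\g^{\pm2}=\F e_\pm^2,\qquad\g^{\pm1}=e_\pm\ot V,\qquad\g^0=\F e_+e_-\oplus\h.
\]
There are an equivariant map $\circ:S^2V\to\h$ and a negative multiple $(\ ,\ )$ of the Killing form such that, for $y,z\in V$ and $h\in\h$,
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[e_+^2,e_-^2]=4e_+e_-,\qquad[e_\pm^2,e_\mp\ot y]=\pm2e_\pm\ot y,\\
[e_+\ot y,e_-\ot z]=\om(y,z)e_+e_-+y\circ z,\\
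(e_+^2,e_-^2)=2,\qquad(e_+\ot y,e_-\ot z)=\om(y,z),\qquad(h,y\circ z)=\om(hy,z).
\end{gathered}
\end{equation}
For an element of the form
\begin{equation}\label{eq:A}
A=\tfrac12e_-^2+\rho+e_+\ot u+\tfrac12fe_+^2,\qquad\rho\in\h,\ u\in V,\ f\in\F,
\end{equation}
these relations give $(A,e_+^2)=1$, $(A,A)=f+(\rho,\rho)$, and
\begin{equation}\label{eq:adA}
\begin{gathered}
(\ad A)e_+^2=-2e_+e_-,\qquad(\ad A)^2e_+^2=2(e_-^2-e_+\ot u-fe_+^2),\\
(\ad A)^3e_+^2\equiv6e_-\ot u\mod\g^0\oplus\g^1\oplus\g^2.
\end{gathered}
\end{equation}

Let $G$ be the group of $\F$-points of the adjoint group $G_\C$ of $\g_\C$, and let $\cO\subset\g_\C$ be the orbit of long root vectors. It is a smooth irreducible cone of dimension $2n+2$ which spans $\g_\C$. We shall use the standard characterization
\begin{equation}\label{eq:extremal}
\cO=\{x\neq0\mid(\ad x)^2\g_\C\subset\C x\}.
\end{equation}
Since $x\in[\g_\C,x]$ for $x\in\cO$, we have
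\begin{equation}\label{eq:perp}
[z,x]=0\ \Longrightarrow\ (z,x)=0\qquad\text{for }x\in\cO.
\end{equation}
A semisimple element of a real $\g$ is {\em elliptic} or {\em hyperbolic} if its adjoint eigenvalues are imaginary or real, respectively. The centralizer of any element contains the elliptic, hyperbolic and nilpotent Jordan components of each of its members.

For $0\neq a\in\g$ we let $L\subset G$ be its centralizer, with Lie algebra $\fl$, and put
\[
X:=\{x\in\cO\cap\g\mid(a,x)=1\},\qquad h_z(x):=(z,x)\quad(z\in\g_\C,\ x\in X).
\]
Then $X$ is an $L$-invariant manifold of dimension $2n+1$. It has the invariant contact form $[\xi,x]\mapsto(\xi,x)$. For $z\in\fl$, we write $z^*$ for the vector field $x\mapsto[z,x]$ on $X$.

\begin{lem}\label{lem:ham}
\begin{enumerate}
\item If $h_z$ equals a constant $c$ on a non-empty open subset of $X$, then $z=ca$. In particular, such a subset spans $\g$.
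\item For $z\in\g$, a point $x\in X$ is critical for $h_z$ iff $[z-h_z(x)a,x]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The cone over a non-empty open subset of $X$ is open in $\cO\cap\g$, hence Zariski dense in $\cO$. The linear form $(z-ca,\cdot)$ vanishes on it, which shows 1. Next, $x$ is critical iff $z-ca$ is orthogonal to $[\g,x]$ for some $c$, i.e.\ iff $[z-ca,x]=0$. In that case $c=h_z(x)$ by (\ref{eq:perp}).
\end{proof}

\section{The structure equations}\label{sec:structure}

A {\em special symplectic connection associated to $\g$} is a torsion free connection on a reduction $B\to M$ of the symplectic frame bundle to a group $H$ with Lie algebra $\h$, whose curvature has the form
\begin{equation}\label{eq:R}
R_\rho(y,z)=2\om(y,z)\rho+y\circ\rho z-z\circ\rho y
\end{equation}
for a map $\rho:B\to\h$. This map is determined by the curvature. Connections of class $C^4$ are analytic by \cite[Corollary C]{CS}, so we take all data to be smooth.

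From now on, $M$ is compact and connected. The normalizer of $\h$ in $\mathrm{Sp}(V,\om)$ is an algebraic group with Lie algebra $\h$, so $H$ has finitely many components. Passing to a finite cover of $M$, which affects none of our assertions, we assume that $H$ is connected. Its action on $\g$ then defines a homomorphism $H\to G$. We quote the following.

\begin{prop}[{\cite[Section 4]{CS}}]\label{prop:CS}
There are equivariant maps $u:B\to V$ and $f:B\to\F$ with
\begin{equation}\label{eq:structure}
\nabla_y\rho=u\circ y,\qquad\nabla_yu=(\rho^2+f)y,\qquad d\bigl(f+(\rho,\rho)\bigr)=0.
\end{equation}
Define $A:B\to\g$ by (\ref{eq:A}), and let $\theta$ and $\eta$ be the tautological form and the connection form. Then
\[
e_-\ot\theta+\eta+e_+\ot\rho\theta+\tfrac12\om(u,\theta)e_+^2
\]
extends to a principal connection $\psi$ on $B\times_HG$. The map $\mathbf A[b,g]:=g^{-1}A(b)$ is parallel for $\psi$, and $d\psi+\frac12[\psi,\psi]=2\om\,\mathbf A$.
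\end{prop}

We fix a value $a$ of $A$ and define $L$ and $X$ as above. Then $P:=\mathbf A^{-1}(a)$ is a principal $L$-bundle over $M$, and $\psi$ restricts to a connection on $P$ with
\begin{equation}\label{eq:curv}
d\psi+\tfrac12[\psi,\psi]=2\om\,a.
\end{equation}
The equivariant map $\mathbf x:P\to X$, $\mathbf x[b,g]:=g^{-1}e_+^2$, satisfies
\begin{equation}\label{eq:dx}
d\mathbf x+[\psi,\mathbf x]=-2g^{-1}(e_+\ot\theta).
\end{equation}
The tangent space of $X$ at $\mathbf x[b,g]$ is $g^{-1}(\F e_+e_-\oplus\g^1)$. By (\ref{eq:adA}) and (\ref{eq:dx}), $d\mathbf x$ therefore maps the distribution $\psi^{-1}(\F a)$ isomorphically onto $TX$. So $X^+:=\mathbf x(P)$ is open and $L$-invariant. For each $x\in X^+$, the pair $(x,a)$ is $G$-conjugate to a pair $(e_+^2,A(b))$.

\begin{lem}\label{lem:eigen}
If $\F=\C$, then $a$ is nilpotent. If $\F=\R$, then the semisimple part $a_s$ of $a$ satisfies $\exp(\tau a_s)=1$ for some $\tau>0$.
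\end{lem}

\begin{proof}
Let $\lambda$ be an eigenvalue of $\ad a$ on $\g_\C$, of multiplicity $r$. Its generalized eigenspace defines a complex vector bundle associated to $P$. By (\ref{eq:curv}), the first Chern class of this bundle is $\frac i\pi r\lambda[\om]$.

If $\F=\R$, then $[\om]\neq0$, so the numbers $t\in\C$ for which $t[\om]$ is integral form a discrete subgroup of $\R$. Hence the eigenvalues are imaginary and commensurable. If $\F=\C$ and $\lambda\neq0$, then $[\bar\om]$ is a multiple of $[\om]$. As $\om^{n+1}=0$, the volume form $\om^n\wedge\bar\om^n$ is then exact, which is impossible.
\end{proof}

Suppose that $\F=\R$ and $a_s\neq0$. Let $\g_+\subset\g_\C$ be the sum of the eigenspaces of $\ad a_s$ with eigenvalue in $i\R_{>0}$, and let
\[
\kappa:L\to S^1,\qquad\kappa(g):=\det(g|_{\g_+})/|\det(g|_{\g_+})|.
\]
Since $d\kappa(a)\neq0$, the quotient $N:=P/\ker\kappa$ is a principal circle bundle over $M$. In particular, $N$ is compact and connected. By (\ref{eq:curv}), $\psi^{-1}(\R a)$ is a flat connection on $P\to N$. Restricting $\mathbf x$ to a leaf, we obtain a local diffeomorphism from the universal cover,
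\[
\dev:\tilde N\longrightarrow X,\qquad L\cdot\dev(\tilde N)=X^+,
\]
which is equivariant for a homomorphism $\pi_1(N)\to L$. So $N$ has charts in $X^+$ with transition maps in $L$. All $L$-invariant functions, vector fields, submanifolds and densities on $X^+$ induce such objects on $N$.

The time $t$ map of $a^*$ on $N$ is the principal action of $\kappa(\exp(-ta))$. Consequently,
\begin{equation}\label{eq:free}
\text{if the time $t$ map of $a^*$ on $N$ has a fixed point, then it is the identity.}
\end{equation}

\begin{prop}\label{prop:dichotomy}
Either $a$ is nilpotent, or $\F=\R$ and $a$ is elliptic.
\end{prop}

\begin{proof}
Otherwise $\F=\R$ and both Jordan components of $a=a_s+a_n$ are non-zero. They are fixed by $L$. Hence $h_{a_n}$ induces a function on $N$, which is not constant by Lemma \ref{lem:ham}. At a critical point $x$ with value $c$, the element $-ca_s+(1-c)a_n$ commutes with $x$, and so do both summands. Then (\ref{eq:perp}) gives $c(1-c)=0$. So the minimum is $0$ and is attained at a zero of $a_n^*$, while the maximum is $1$ and is attained at a zero of $a_s^*$.

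Choose $\tau$ as in Lemma \ref{lem:eigen}. The time $\tau$ map of $a_s^*$ on $\tilde N$ preserves $\dev$ and has a fixed point, so it is the identity. The time $\tau$ map of $a^*$ on $N$ is the identity because $\kappa(\exp\tau a)=\kappa(\exp\tau a_n)=1$. Thus the time $\tau$ map of $a_n^*$ on $\tilde N$ is a deck transformation, and it has a fixed point. Therefore $\exp(\tau a_n)$ fixes $\dev(\tilde N)$ pointwise. This set spans $\g$, so $a_n=0$, a contradiction.
\end{proof}

\section{The nilpotent case}\label{sec:nil}

\begin{prop}\label{prop:nil}
If $a$ is nilpotent, then $\nabla$ is flat.
\end{prop}

\begin{proof}
Complete $a$ to an $\fsl_2$-triple with neutral element $h$, so that $[h,a]=2a$. Then $L=L_0\ltimes\exp\fu$. Here $L_0$ is the centralizer of the triple, which is reductive, and $\fu$ is the sum of the eigenspaces of $\ad h$ in $\fl$ with positive eigenvalue (\cite[Chapter 3]{CM}).

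Let $\bar\fu:=\fu/\F a$. Each $\varphi\in\fu^*$ with $\varphi(a)=1$ defines a $2$-cocycle $c_\varphi(\xi,\xi'):=\varphi([\xi,\xi'])$ of $\bar\fu$. Two such functionals differ by an element of $\bar\fu^*$, so the class $[c_\varphi]\in H^2(\bar\fu)$ does not depend on $\varphi$. We claim that
\begin{equation}\label{eq:cn}
[c_\varphi]^n\neq0.
\end{equation}
As $L/L_0$ is contractible, $P$ has a smooth reduction to $L_0$. On this reduction we write $\psi=\psi_0+\nu$, where $\psi_0$ is an $L_0$-connection and $\nu$ is a horizontal equivariant $\fu$-valued form. By (\ref{eq:curv}),
\begin{equation}\label{eq:nu}
d\nu+[\psi_0,\nu]+\tfrac12[\nu,\nu]=2\om\,a.
\end{equation}
Read modulo $a$, this says that $\beta\mapsto\beta(\nu)$ is a homomorphism of differential algebras from $(\Lambda\bar\fu^*)^{L_0}$ to the $\F$-valued forms on $M$. Since $L_0$ is reductive, we may choose $\varphi$ invariant. Applying $\varphi$ to (\ref{eq:nu}) shows that $c_\varphi(\nu)$ is cohomologous to $2\om$. If $c_\varphi^n$ had a primitive, it would have an invariant one by complete reducibility, and $\om^n$ would be exact. This contradicts the compactness of $M$ and proves (\ref{eq:cn}).

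Now let $x\in X$ and $\varphi:=(x,\cdot)$. Then $c_\varphi$ is the pull back of a $2$-form on $[\fu,x]/\F[a,x]$. By (\ref{eq:cn}), this space has dimension at least $2n$, and $[a,x]\neq0$ by (\ref{eq:perp}). Hence
\[
[\fu,x]=T_xX\qquad\text{for all }x\in X.
\]
Choose a Cartan subalgebra of $\g_\C$ containing $h$ and positive roots for which $h$ is dominant. Let $z$ be a highest root vector. Then $[\fu,z]=0$, so $h_z$ is locally constant on $X$. Lemma \ref{lem:ham} gives $a\in\C z$, and hence $A(b)\in\cO$ for all $b\in B$. By (\ref{eq:extremal}), $(\ad A)^2e_+^2$ is a multiple of $A$. By (\ref{eq:adA}) it is non-zero and has no $\h$-component. Thus $\rho\equiv0$.
\end{proof}

\section{The elliptic case}\label{sec:ell}

In this section $\F=\R$ and $a$ is elliptic. Our goal is the following.

\begin{prop}\label{prop:ell}
The Lie algebra $\g$ is not of type $G_2$, and there is a point of $B$ at which $u=0$, $f>0$ and $\rho^2=-f$.
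\end{prop}

\subsection{The maximum of the moment map}

Let $\mu:\g\to\fl$ be the projection along $[a,\g]$. It is orthogonal and $L$-equivariant, and it preserves every $\ad a$-invariant subspace. For $\xi\in\g$ let
\[
\|\xi\|^2:=b_0\sum_j|\xi_j|^2,
\]
where the $\xi_j$ are the eigenvalues of $\ad\xi$ and $(\ ,\ )$ is $-b_0$ times the Killing form. This function is continuous and $G$-invariant, and it vanishes exactly on the nilpotent elements. For a semisimple $s$ with elliptic part $s_e$ and hyperbolic part $s_h$, put $s^\dagger:=s_e-s_h$. Simultaneous triangularization shows that $(s^\dagger,s)=\|s\|^2$ and
\begin{equation}\label{eq:norm}
\|\xi\|^2=\|s\|^2+2(s^\dagger,\xi-s)+\|\xi-s\|^2\qquad\text{if }[\xi,s]=0.
\end{equation}

Let $\Phi:=\|\mu\|^2$. As $N$ is compact, $\Phi$ has a maximum $c$ on $X^+$. Since $\mu(x)$ commutes with $a$ and $(\mu(x),a)=1$, it is not nilpotent, so $c>0$. Let $Z\subset X^+$ be the set where $\Phi=c$.

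Fix $x\in Z$. Let $s=s(x)$ be the semisimple part of $\mu(x)$, and write $\fl=\fl_s\oplus\fm$, where $\fl_s$ is the centralizer of $s$ and $\fm=[s,\fl]$. As $\ad\mu(x)$ is invertible on $\fm$, the map $\mu|_X$ is transverse to $\fl_s$ at $x$. So a small neighborhood $Y$ of $x$ in $X^+\cap\mu^{-1}(\fl_s)$ is a submanifold, and $(\xi,y)\mapsto\exp(\xi)y$ is a local diffeomorphism $\fm\times Y\to X$ at $(0,x)$.

\begin{lem}\label{lem:max}
Let $\zeta:=s-ca$.
\begin{enumerate}
\item $s$ is elliptic, $[\zeta,x]=0$, and $h_\zeta|_Y$ has a maximum at $x$.
\item $x$ and $s$ lie in an ideal $\g'\cong\fsp(m+1,\R)$, $m\geq0$, of the centralizer of $\zeta$ in $\g$. The element $s$ is an imaginary multiple of the coroot of a long root of $\g'_\C$.
\item Near $x$, the set $Z$ is the submanifold parametrized by $\fm\times(X\cap\g')$, and $s(y)=s$ for $y\in X\cap\g'$ near $x$.
\end{enumerate}
\end{lem}

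\begin{proof}
We have $h_{s^\dagger}(x)=c$, and (\ref{eq:norm}) gives
\begin{equation}\label{eq:Phi}
c\ \geq\ \Phi(y)=c+2\bigl(h_{s^\dagger}(y)-c\bigr)+\|\mu(y)-s\|^2\qquad\text{for }y\in Y.
\end{equation}
So $h_{s^\dagger}|_Y$ has a maximum at $x$. The differential of $h_{s^\dagger}$ also vanishes on $[\fm,x]$, because $[s^\dagger,\mu(x)]=0$. Thus $x$ is critical on $X$, and $s^\dagger-ca$ commutes with $x$. So does its hyperbolic part $-s_h$. Now (\ref{eq:perp}) gives $0=(s_h,x)=(s_h,\mu(x))=(s_h,s_h)$. Hence $s_h=0$, which shows 1.

The centralizer of $\zeta$ in $\g_\C$ is reductive. By (\ref{eq:extremal}), each element of $\cO$ in it lies in a single simple ideal and is a long root vector of that ideal. The ideal containing $x$ is stable under conjugation, so it has the form $\g'_\C$. Then $\cO':=\cO\cap\g'_\C$ is its orbit of long root vectors, and all points of $X$ near $x$ which commute with $\zeta$ lie in $\g'$. Since $\g'$ is $\ad a$-invariant, it contains $\mu(x)$ and $s$. Moreover, $\ad s=c\ad a$ on $\g'$.

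Let $y\in X\cap\g'$ be close to $x$. Then $\mu(y)\in\fl\cap\g'$ commutes with $s$, so $y\in Y$. Also $h_s(y)-c=h_\zeta(y)=0$ by (\ref{eq:perp}). By (\ref{eq:Phi}), $\mu(y)-s$ is nilpotent, $y\in Z$ and $s(y)=s$. By Zariski density,
\[
\mu(y)-(a,y)s\quad\text{is nilpotent for all }y\in\cO'.
\]
Take a Cartan subalgebra of $\g'_\C$ containing $s$ and a long root $\gamma$ with $\gamma(s)\neq0$, with standard triple $e_\gamma,H_\gamma,e_{-\gamma}$. The element $y=H_\gamma+e_\gamma-e_{-\gamma}$ lies in $\cO'$ and has $\mu(y)=H_\gamma$. So $H_\gamma-(a,y)s$ is both semisimple and nilpotent, i.e.\ $H_\gamma\in\C s$. Such a root $\gamma$ exists, and it follows that all long roots other than $\pm\gamma$ are orthogonal to $\gamma$. Hence $\g'_\C$ is of type $C_{m+1}$, where $C_1=A_1$. Its real form $\g'$ contains a long root vector and is therefore split. This shows 2.

Since $e_\gamma\in\cO$, the eigenvalues of $\ad H_\gamma$ on $\g_\C$ are those of $\ad(e_+e_-)$. Together with $\|s\|^2=c$, this shows that the eigenvalues of $\ad s(y)$, for $y\in Z$, lie in a fixed finite set. For $y\in Y\cap Z$, the elements $s(y)$ and $s$ commute. So the continuous function $\|\mu(y)-s\|=\|s(y)-s\|$ takes finitely many values on $Y\cap Z$, and hence vanishes near $x$. There $s(y)=s$, so $[\zeta,y]=0$ by 1, and $y\in\g'$. This shows 3.
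\end{proof}

\begin{lem}\label{lem:vertex}
Let $x\in Z$, and conjugate $(x,a)$ to $(e_+^2,A(b))$. Then at $b$ we have $u=0$ and $f>0$, and $\rho$ is elliptic and invertible on $V$. The quadratic form $\om(\rho y,y)$ is definite on $W:=(\rho^2+f)V$.
\end{lem}

\begin{proof}
We first show that $m=0$. The standard representation of $\g'$ splits as $E_1\oplus E_0$, where $s$ rotates the plane $E_1$ and annihilates $E_0\cong\R^{2m}$. The points of $\cO\cap\g'$ are the elements $\pm v^2\in S^2(E_1\oplus E_0)$, and $(a,\cdot)=c^{-1}(s,\cdot)$ on $\g'$. Thus
\[
X\cap\g'\cong(S^1\times E_0)/\{\pm1\},
\]
and the contact volume of $X\cap\g'$ is a constant multiple of the product of arc length and Lebesgue measure. The Euler vector field of $E_0$ has divergence $2m$ for this volume.

By Lemma \ref{lem:max}, the map $y\mapsto s(y)$ locally fibers $Z$ over the orbit $L\cdot s$, with fibers as just described. This orbit has the invariant density given by the Killing form. Its product with the contact volume of the fibers is an $L$-invariant density on $Z$. The Euler fields of the fibers form an $L$-invariant vector field on $Z$, of divergence $2m$. Both descend to the compact submanifold $\{\Phi=c\}$ of $N$, so $m=0$ by the divergence theorem.

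Thus $\dim\g'=3$. By (\ref{eq:adA}), $\g'$ contains $e_+^2$, $e_+e_-$ and $e_-^2-e_+\ot u$. Being invariant under $\ad(e_+e_-)$, it contains $e_-^2$ and $e_+\ot u$. So $u=0$, $\g'=\fsl(2,\R)$, and
\[
a=a'+\rho,\qquad a':=\tfrac12(e_-^2+fe_+^2),\qquad s=ca',\qquad\zeta=-c\rho.
\]
In particular $a'$ and $\rho$ are elliptic, and $f=(a',a')>0$. If $\rho y=0$, then $e_-\ot y$ commutes with $\zeta$. Hence $[e_+^2,e_-\ot y]=2e_+\ot y$ lies in the ideal $\g'$, and $y=0$.

The eigenvalues of $a'$ on $\R^2$ are $\pm i\sqrt f$, so $\ad a$ is invertible on $\R^2\ot W$. Therefore $\mu(e_+\ot W)=0$ and $e_+\ot W\subset T_xY$. By (\ref{eq:brackets}),
\[
\exp(t\,e_-\ot y)\,x=e_+^2-2t\,e_+\ot y+t^2\,y\circ y+O(t^3).
\]
If we rescale this curve so that it lies in $X$, then $h_\rho=t^2\om(\rho y,y)+O(t^3)$ along it. Now $x$ is a critical point of $h_\rho$ and a minimum of $h_\rho|_Y$, so $\om(\rho y,y)\geq0$ on $W$. This form is non-degenerate, as $W$ is a $\rho$-invariant symplectic subspace and $\rho$ is invertible.
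\end{proof}

\subsection{A subalgebra of rank two}\label{sec:ranktwo}

In this subsection and the next, we assume that $\g$ is not of type $G_2$. We fix $x\in Z\cap\dev(\tilde N)$, keep the notation of Lemma \ref{lem:vertex}, and suppose that $W\neq0$. This will lead to a contradiction.

Let $\ft_\h$ be a Cartan subalgebra of $\h$ containing $\rho$. Then $\ft:=\R a'\oplus\ft_\h$ is a Cartan subalgebra of $\g$ containing $a$. Its roots are the long roots $\pm\al$ of $\fsl(2,\C)$, with $\al(a)=2i\sqrt f$, the roots of $\h$, and the roots $\pm\frac12\al+\lambda$, where $\lambda$ is a weight of $V_\C$. We call $\lambda$ {\em long} if $\frac12\al+\lambda$ is long.

Unless $\g$ is of type $C$, the space $W_\C$ has a long weight. This is clear if all roots have the same length. In type $B$ the weights of $V_\C$ are $\pm\epsilon\pm\delta_j$ and $\pm\epsilon$. In type $F_4$ they are $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$ and $\pm\epsilon_j$. In both cases each short weight is the mean of two long ones. If all long weights took the values $\pm i\sqrt f$ on $\rho$, the short ones would take the values $\pm i\sqrt f$ or $0$. As $\rho$ is invertible, this would force $W=0$.

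Choose a weight $\lambda$ of $W_\C$, which is long unless $\g$ is of type $C$. It is imaginary on $\ft_\h$, because $\ft_\h$ preserves a definite form on $W$. The root spaces of the roots in the span of $\al$ and $\lambda$ generate a simple subalgebra $\fs_\C$ of rank two. It is of type $C_2$ if $\g$ is of type $C$, and of type $A_2$ otherwise. All its roots are imaginary. So it has the real form $\fs=\fs_\C\cap\g$, with compact Cartan subalgebra $\ft_\fs=\ft\cap\fs$. Since $x\in\fs$, we have $\fs\cong\fsp(2,\R)$ or $\fs\cong\fsu(2,1)$. The roots of $\fs$ are $\pm\al$, $\pm\frac12\al\pm\lambda$ and, in type $C_2$, $\pm2\lambda$. As $\lambda(\rho)\neq0,\pm i\sqrt f$,
\begin{equation}\label{eq:regular}
\text{no root of $\fs$ vanishes on $a$.}
\end{equation}
In particular, $\mu|_\fs$ is the projection onto $\ft_\fs$.

\begin{lem}\label{lem:sphere}
There are a submanifold $\Sigma\subset X\cap\fs$ through $x$ and a covering $p:S^3\to\Sigma$, where $S^3\subset\C^2$, such that
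\[
\exp(ta)\,p(z_1,z_2)=p(e^{ik_1t}z_1,e^{ik_2t}z_2)
\]
for real numbers $k_1,k_2$ with $k_1k_2>0$ and $k_1\neq k_2$.
\end{lem}

\begin{proof}
For $\fsu(2,1)$, use the hermitian form $\langle v,v\rangle=-|v_0|^2+|v_1|^2+|v_2|^2$ with $\ft_\fs$ diagonal, and put $q(z):=\pm i\langle\cdot,v\rangle v$ for $v=(1,z_1,z_2)$. For $\fsp(2,\R)=S^2\R^4$, identify $\R^4$ with $\C^2$ so that $\ft_\fs$ is diagonal, and let $q(z):=\pm z^2$ be the symmetric square. In both cases, for a suitable sign, $q:S^3\to\cO\cap\fs$ induces a covering of degree one or two of the space of rays in the orbit of $x$ under the inner automorphisms of $\fs$.

In both models there are long roots $\al_1,\al_2$, with coroots $H_1,H_2$, such that the $\ft_\fs$-component of $q(z)$ is a fixed non-zero multiple of $|z_1|^2H_1+|z_2|^2H_2$. The algebra $\ft$ acts on $z_j$ with weight $\al_j$ in type $A_2$ and $\frac12\al_j$ in type $C_2$. Let $ik_j$ be the value of this weight on $a$. Since $\al_1-\al_2$ is a multiple of a root, (\ref{eq:regular}) shows that $k_1$ and $k_2$ are non-zero and distinct.

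As $\mu(x)$ is a multiple of the coroot of a long root, we may number the coordinates so that $x$ is a positive multiple of some $q(z_1,0)$. Put $p(z):=q(z)/(a,q(z))$ where this is defined. With $\tau=|z_2|^2/|z_1|^2$ we get
\[
\mu(p(z))=\frac{H_1+\tau H_2}{(a,H_1+\tau H_2)},\qquad
\Phi(p(z))=c\,\frac{1+\varepsilon\tau+\tau^2}{(1+\tau k_2/k_1)^2},
\]
where $\varepsilon=1$ in type $A_2$ and $\varepsilon=0$ in type $C_2$. Since $\Phi\leq c$ near $x$, we must have $k_2/k_1>0$. Hence $(a,q(z))$ has no zeros on $S^3$, and $\Sigma:=p(S^3)$ has the required properties.
\end{proof}

Let $\Sigma^\circ:=p(\{z_1z_2\neq0\})$, which is the complement of two circles in $\Sigma$. Let $K\subset L$ be the subgroup fixing $\fs$ pointwise, and let $\fk$ be its Lie algebra.

\begin{lem}\label{lem:stab}
For each $y\in\Sigma^\circ$, the stabilizer of $y$ in $L$ is $K$, and the orbit $L\cdot y$ is closed. The Killing form of $\g$ is non-degenerate on $\fk$, and the normalizer of $\fk$ in $\fl$ is $\fk\oplus\ft_\fs\supset\ft$.
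\end{lem}

\begin{proof}
The element $\xi:=\mu(y)$ is a non-zero multiple of $H_1+\tau H_2$ with $\tau>0$. Let $\gamma$ be a root with $\gamma(a)=\gamma(\xi)=0$. By (\ref{eq:regular}) it is not a root of $\fs$. As $\al_j$ is long, $\gamma(H_j)\in\{0,\pm1\}$. If these two numbers are not both zero, then $\gamma(H_1)=-\gamma(H_2)=\pm1$. In type $A_2$, $H_1-H_2$ is the coroot of the long root $\al_1-\al_2$, so this forces $\gamma=\pm(\al_1-\al_2)$. In type $C$, where $\al_j=2\epsilon_j$, it forces $\gamma=\pm(\epsilon_1-\epsilon_2)$. These are roots of $\fs$, a contradiction. So $\gamma$ is orthogonal to all roots of $\fs$. Its root space then commutes with $\fs$: in type $A_2$ because all roots of $\fs$ are long, and in type $C$ because $\gamma$ involves neither $\epsilon_1$ nor $\epsilon_2$.

Also $\ft=\ft_\fs\oplus\ft_0$, where $\ft_0:=\ker\al_1\cap\ker\al_2\subset\fk$. So the centralizer of $\xi$ in $\fl$ is the orthogonal sum $\fk\oplus\ft_\fs$. In particular, $\fk$ is non-degenerate.

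The common centralizer of $a$ and $\xi$ in $G_\C$ is the centralizer of a torus, hence connected. Therefore the stabilizer $L_\xi$ acts on $\fs_\C$ through the torus $\exp(\ft_{\fs,\C})$. As $z_1z_2\neq0$, the element $y$ has a non-zero component in every root space of $\fs_\C$. So an element of $L_\xi$ fixes $y$ iff it fixes $\fs$, and $L_y=K$.

The group $L_\xi$ has finitely many components and $\exp\ft_\fs$ is compact, so $L_\xi/K$ is compact. The semisimple orbit $L\cdot\xi$ is closed. Hence $gK\mapsto\mu(gy)$ is proper, and $L\cdot y$ is closed.

Finally, the complexified normalizer of $\fk$ is the sum of $\ft_\C$ and some root spaces $\g_\gamma\subset\fl_\C$. By (\ref{eq:regular}), such a $\gamma$ is not in the span of $\al_1$ and $\al_2$. Thus $\g_\gamma=[\ft_0,\g_\gamma]\subset\fk_\C$.
\end{proof}

\subsection{Volumes of orbits}

We equip $L$, the conjugates of $K$, and $L/K$ with the invariant densities defined by the Killing form of $\g$.

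\begin{lem}\label{lem:volume}
Let $\Omega$ be a compact neighborhood of $1\in L$, and let $v>0$. Then the set of all $gK$ with $\vol(\Omega gK/K)\leq v$ is relatively compact in $L/K$.
\end{lem}

\begin{proof}
Let $d=\dim\fk$, and let $w\in\Lambda^d\fk\subset\Lambda^d\fl$ be a generator of Killing volume one. Put $K_g:=gKg^{-1}$. Integration over the fibers of $L\to L/K$ gives
\[
\vol(\Omega)=\vol(\Omega g)\leq\vol(\Omega gK/K)\cdot\vol_{K_g}(K_g\cap\Omega^{-1}\Omega).
\]
Fix a Euclidean norm on $\fl$, and hence a left invariant Riemannian metric on $L$. The Killing density of $K_g$ is $|gw|^{-1}$ times its Riemannian density. Now $K_g$ is the intersection of the algebraic set $L\subset\mathrm{End}(\g)$ with the affine subspace of maps which fix $g\fs$ pointwise. By the Cauchy--Crofton formula, $d$-dimensional real algebraic sets defined by equations of bounded degree have uniformly bounded $d$-volume in a fixed compact set (see \cite[Chapter 5]{YC}). So there is a constant $c_1>0$, independent of $g$, with
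\[
\vol(\Omega gK/K)\geq c_1|gw|.
\]

It remains to show that $gK$ stays in a compact set if $|gw|$ is bounded. The vector $w$ is annihilated by $\ft$, which preserves $\fk$ and its Killing form. So its orbit under a Borel subgroup of $L_\C$ containing $\exp\ft_\C$ is the orbit of a unipotent group, hence closed. As the flag variety is complete, $L_\C\cdot w$ is closed. The $L$-orbits among its real points are open, so they are closed as well. Thus $L/L_w\to\Lambda^d\fl$ is proper. By Lemma \ref{lem:stab}, the algebraic group $L_w$ has Lie algebra $\fk\oplus\ft_\fs$, so its image in $L/K$ is compact. The lemma follows.
\end{proof}

\begin{lem}\label{lem:cover}
Let $\tilde\Sigma$ be a component of $\dev^{-1}(\Sigma)$. Then $\dev:\tilde\Sigma\to\Sigma$ is a covering.
\end{lem}

\begin{proof}
The set $\tilde\Sigma^\circ:=\tilde\Sigma\cap\dev^{-1}(\Sigma^\circ)$ is the complement of a submanifold of codimension two, so it is connected and dense. For $y\in\Sigma^\circ$, the closed orbit $L\cdot y=L/K$ induces a compact submanifold $N_y\subset N$ with a density. For $\tilde y\in\tilde\Sigma^\circ$ with $\dev(\tilde y)=y$, let $C(\tilde y)$ be the component of $N_y$ through the image of $\tilde y$.

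We claim that $\vol C(\tilde y)$ is locally constant. Let $\tilde y'$ be close to $\tilde y$, and let $y'=\dev(\tilde y')$. The map $gy\mapsto gy'$ is an $L$-equivariant, volume preserving diffeomorphism $L\cdot y\to L\cdot y'$. As $y'\to y$, it tends to the inclusion, in $C^1$ on compact sets. It commutes with the transition maps of $N$, and $C(\tilde y)$ is compact. So it induces a map $C(\tilde y)\to N$ which is $C^1$-close to the inclusion, and hence an embedding. The image is open and closed in $N_{y'}$ and contains the image of $\tilde y'$, so it equals $C(\tilde y')$. This proves the claim. Let $v$ be the common value of these volumes on $\tilde\Sigma^\circ$.

Choose finitely many charts $\phi_i:U_i\to X^+$ of $N$, with $U_i$ simply connected, and compact sets $U_i'\subset U_i$ which cover $N$. Fix a Euclidean norm on $\g$. Choose $\delta>0$ and a compact connected neighborhood $\Omega$ of $1\in L$ such that each $\phi_i(U_i)$ contains both $\Omega\,\phi_i(U_i')$ and the $\delta$-neighborhood of $\phi_i(U_i')$ in $X$.

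Let $\tilde y\in\tilde\Sigma^\circ$ lie over $U_i'$. On the sheet over $U_i$ which contains $\tilde y$, we have $\phi_i=g\circ\dev$ for some $g\in L$. Then $\phi_i^{-1}(\Omega gy)\subset C(\tilde y)$, so $\vol(\Omega gK/K)\leq v$. By Lemma \ref{lem:volume}, $gK$ lies in a compact set independent of $\tilde y$. As $K$ fixes $\fs$, the linear map $g|_\fs$ has norm at most some constant $c_2$ independent of $\tilde y$. So $g$ maps the ball of radius $\delta/c_2$ about $y$ in $\Sigma$ into $\phi_i(U_i)$. Hence $\dev$ has a local inverse on this ball which sends $y$ to $\tilde y$.

This holds with one radius for all points of the dense set $\tilde\Sigma^\circ$. So the metric pulled back from $\Sigma$ to $\tilde\Sigma$ is complete, and the local isometry $\dev:\tilde\Sigma\to\Sigma$ is a covering.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:ell} if $\g$ is not of type $G_2$.}
By Lemma \ref{lem:vertex}, we only have to exclude $W\neq0$. In that case $\dev^{-1}(\Sigma)$ is non-empty, since $x\in\dev(\tilde N)$. By Lemma \ref{lem:cover}, $p$ lifts to $\tilde N$. We obtain an immersion $S^3\to N$ which intertwines the linear flow of Lemma \ref{lem:sphere} with the flow of $a^*$.

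At time $t=2\pi/\max|k_j|$, the linear flow fixes a circle. Its differential there is not the identity, because $|k_1|$ and $|k_2|$ are distinct and non-zero. But by (\ref{eq:free}), the time $t$ map on $N$ is the identity. This is a contradiction. \qed

\subsection{Type $G_2$}

It remains to exclude type $G_2$. This case is covered in substance by \cite{S}, but there is a short direct argument.

Here $\h=\fsl(2,\R)$ and $V=S^3\R^2$. The function $\varphi:=(\rho,\rho)$ on $M$ is positive where $\rho\neq0$ is elliptic and negative where $\rho\neq0$ is hyperbolic. Moreover, $f+\varphi=(a,a)>0$. By (\ref{eq:structure}), the critical points of $\varphi$ are the zeros of $\rho u$, and the Hessian of $\varphi$ is $2Q$, where
\[
Q(y,z)=(u\circ y,u\circ z)+\om\bigl(\rho(\rho^2+f)y,z\bigr).
\]
We first show that $\min\varphi>0$. Otherwise one of the following holds at a minimum, where $Q\geq0$. We write $v_{\pm1},v_{\pm3}$ for a weight basis of $V$.

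\begin{enumerate}
\item {\em $\rho\neq0$ is hyperbolic.} Then $\rho$ is invertible, so $u=0$, and $\rho(\rho^2+f)$ has a non-zero real eigenvalue. An eigenvector is $Q$-isotropic but not in the kernel of $Q$. So $Q$ is indefinite.
\item {\em $\rho\neq0$ is nilpotent.} Then $f>0$, and we may assume that $\rho v_j=v_{j+2}$ and $u\in\R v_3$. Thus $Q(v_1,\cdot)=f\om(v_3,\cdot)$. This is non-zero and vanishes on $v_1$, so again $Q$ is indefinite.
\item {\em $\rho=0$ and $u\neq0$.} The space $u\circ V$ is the orthogonal complement of the stabilizer of $u$ in $\h$, so it has dimension at least two. It therefore contains a non-zero hyperbolic element, and $Q$ takes a negative value.
\item {\em $\rho=0$ and $u=0$.} Then $f>0$, and $\rho=\frac12ft^2\,y\circ y+O(t^3)$ along the geodesic with initial vector $y$. For $y=v_3+v_{-3}$, the element $y\circ y=2v_3\circ v_{-3}$ is non-zero and hyperbolic. So $\varphi$ takes values below its minimum $0$.
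\end{enumerate}

All four cases are impossible, so $\rho$ is elliptic and non-zero everywhere. Thus $TM=\Pi_1\oplus\Pi_3$, where $\rho^2=-j^2r^2$ on the plane $\Pi_j$ for some function $r>0$. The form $\om(\rho y,y)=(\rho,y\circ y)$ is definite on each plane. It is indefinite on $V$, because $v_3\circ v_3=0$. So it has a constant sign $\varepsilon$ on $\Pi_1$ and the sign $-\varepsilon$ on $\Pi_3$.

At a critical point $u=0$. There $\varepsilon Q$ has the sign of $f-r^2$ on $\Pi_1$ and that of $9r^2-f$ on $\Pi_3$, and at least one of these numbers is positive. So $\varepsilon\varphi$ has no maximum on the compact manifold $M$. This contradiction completes the proof of Proposition \ref{prop:ell}. \qed

\section{Compact special symplectic manifolds}\label{sec:final}

\noindent{\bf Proof of Theorem A.}
By Propositions \ref{prop:dichotomy} and \ref{prop:nil}, we may assume that $M$ is real and $a$ is elliptic. At the point given by Proposition \ref{prop:ell} we have $A=a'+\rho$, where $a'$ acts on $\R^2$ and $\rho$ acts on $V$ with eigenvalues $\pm i\sqrt f$. With $k:=2\sqrt f$, the eigenvalues of $\ad a$ are therefore $0$ and $\pm ik$. All values of $A$ are conjugate, so $(\ad A)^3=-k^2\ad A$ on all of $B$. By (\ref{eq:adA}), $u\equiv0$. Now (\ref{eq:structure}) shows that $\rho$ is parallel, $f$ is constant and $\rho^2=-f$. Hence $J:=\rho/\sqrt f$ is a parallel complex structure preserving $\om$, and the curvature $R_\rho$ is parallel and non-zero.

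To identify the model, conjugate any pair $(x,a)$ with $x\in X^+$ to $(e_+^2,a'+\rho)$. Then $s:=\mu(x)=a'/f$, and
\[
\fl=\fl_s\oplus\fm,\qquad\fl_s=\R a'\oplus\{h\in\h\mid[h,\rho]=0\},\qquad
\fm=\{e_-\ot y+e_+\ot\rho y\mid y\in V\}.
\]
This is a symmetric pair. So the orbit $D$ of the elliptic element $s$ under the identity component of the reductive group $L$ is a semisimple pseudo-hermitian symmetric space.

The bundle $P\times_L\fl$ is flat by (\ref{eq:curv}), and $\mu$ maps $e_+\ot V$ isomorphically onto $\fm$. By (\ref{eq:dx}), the section $\mu\circ\mathbf x$ thus defines an equivariant local diffeomorphism $\tilde M\to D$. The local action of $\fl$ preserves $\nabla$ (\cite[Corollary C]{CS}). There is only one invariant connection, since $\rho\in\fl_s$ annihilates no non-zero tensor of odd order on $V$. So $\nabla$ is the pull back of the canonical connection of $D$.

Finally, $\fl_\C\oplus\g_+$ is a parabolic subalgebra of $\g_\C$ with abelian nilradical $\g_+$. The element $s$ is a multiple of the coroot of a long root of $\g_+$, which is an extreme weight of this irreducible $\fl_\C$-module. Hence $D^c$ is the closed $L_\C$-orbit in $\mathbb P(\g_+)$. The parabolic subalgebras with abelian nilradical correspond to the simple roots having coefficient one in the highest root. Listing them gives Table 1. \qed

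\medskip\noindent{\bf Proof of Corollary B.}
We may assume that $\nabla$ is not flat. Then $M$ is real, $\g_\C$ occurs in Table 1, and $\rho=\sqrt fJ$. The holonomy group commutes with $J$, which shows 4.

For 1 and 2, let $I:=J$ in the case of Ricci type, and let $I$ be the given complex structure in the Bochner-K\"ahler case. The parallel involution $IJ$ splits $M$ locally into at most two pseudo-K\"ahler factors, on which $\rho=rI$ with $r=\pm\sqrt f$. If $y$ is tangent to a factor, then (\ref{eq:R}) gives
\[
\om(R_\rho(y,Iy)y,y)=r\,\om(R_I(y,Iy)y,y).
\]
The quartic on the right is invariant under the unitary group of $I$. It is therefore a fixed multiple of $\om(Iy,y)^2$, and this multiple is non-zero as $R_I\neq0$. So each factor has constant holomorphic sectional curvature proportional to $r$. (For Ricci type, this step is also in \cite{CGR} and \cite{F}.)

For 3, only the Bochner-bi-Lagrangian case remains. Let $TM=E_+\oplus E_-$ be the parallel splitting, and let $I\in\h=\mathfrak{gl}(n,\R)$ act as $\pm1$ on $E_\pm$. The trace on $E_+$ is a non-zero multiple of $(I,\cdot)$. It vanishes on $\rho$, because $\rho^2=-f<0$. By (\ref{eq:brackets}) and (\ref{eq:R}),
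\[
(I,R_\rho(y,z))=-2\om(I\rho y,z).
\]
So the curvature of the real line bundle $\Lambda^nE_+$ is a non-degenerate $2$-form. This form is exact, which is impossible on a compact manifold. \qed

\medskip\noindent{\bf Proof of Corollary C.}
By Klingler's theorem \cite{Kl}, a compact manifold with a flat torsion free connection and a parallel volume form has Euler characteristic zero. Suppose now that $\nabla$ is not flat. We use Hirzebruch's proportionality argument (cf.\ \cite{KO}). The top Chern form of $(TM,J,\nabla)$ is parallel, hence a constant multiple of $\om^n$. Whether it vanishes depends only on the complexified symmetric pair together with the eigenspaces of $J$. It does not vanish for $D^c$, because $\chi(D^c)>0$. Thus $\chi(M)\neq0$, which shows 1.

For 2, suppose again that $\nabla$ is not flat. Let $\bar L$ be the identity component of the image of $L$ in $\mathrm{Aut}(\fl)$. A finitely generated linear group without non-abelian free subgroups is virtually solvable (\cite{T}). So after passing to a finite cover, the monodromy of $\tilde M\to D$ lies in the identity component $S\subset\bar L$ of a solvable real algebraic group. We have $S=T\ltimes S'$, with $T$ a compact torus and $S'$ contractible. As a smooth bundle, the flat $S$-bundle over $M$ is therefore isomorphic to the one obtained by projecting the monodromy to $T$. Thus the associated $D$-bundle has a flat connection with holonomy in a maximal compact subgroup $C\subset\bar L$. The bundle $TM$ is the pull back of its vertical tangent bundle by a section.

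By Mostow's theorem \cite{Ms}, $D$ is $C$-equivariantly a vector bundle over a compact $C$-orbit $D_0$. So the section can be deformed into the flat $D_0$-subbundle. There the Euler class in question is represented by the Euler form of a $C$-invariant metric connection on $TD|_{D_0}$, which is a $2n$-form on $D_0$. Since $\chi(M)\neq0$, we get $\dim D_0=2n$. So $D=D^c$ is compact. The map $\tilde M\to D$ is then a local isometry of complete Riemannian manifolds. As $D^c$ is simply connected, it is a diffeomorphism. \qed

\end{document}
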